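\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\Rint{\mathcal{R}^{\mathrm{int}}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\bD{\mathbf{D}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\ind{\mathrm{ind}}
\newcommand\Fil{\mathrm{Fil}}
\newcommand\diag{\mathrm{diag}}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand\smat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Crystalline representations modulo $2$]{Crystalline representations of slope at most one modulo $2$: a short proof}
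\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bhattacharya and Venugopal that describe the reduction modulo $2$ of the crystalline representations $V_{k,a_2}$ for $k\geq 4$ and $0<v(a_2)\leq 1$. The proof does not use the local Langlands correspondence. We write down the matrix of Frobenius over the Robba ring and make it integral by a fixed point argument. A single criterion results for the whole range of slopes.
\end{abstract}
\maketitle

\section{Introduction}

Write $v$ for the valuation of $\bar\Q_2$ with $v(2)=1$, and $\wp$ for the maximal ideal of $\bar\Z_2$. An integer $k\geq 2$ and an element $a_2\in\wp$ determine an irreducible two-dimensional crystalline representation $V_{k,a_2}$ of $G_2=\Gal(\bar\Q_2|\Q_2)$. Its Hodge--Tate weights are $0$ and $k-1$, and Frobenius acts on $D_{\mathrm{cris}}(V_{k,a_2}^*)$ with trace $a_2$ and determinant $2^{k-1}$. The problem is to find the semisimplified reduction $\bar V_{k,a_2}$ modulo $\wp$. We consider it when the slope $\nu=v(a_2)$ is at most $1$.

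For odd primes, this range of slopes was studied in \cite{BG09}, \cite{BG13} and \cite{BGR18} by Breuil's method \cite{Br03}, which moves the problem to $\GL_2(\Q_p)$ through the $p$-adic and mod $p$ local Langlands correspondences. Bhattacharya and Venugopal \cite{BV26} recently carried out this method for $p=2$. Their proof, the only one known to us, constructs several functions on the Bruhat--Tits tree and computes the Hecke operator on each of them radius by radius. Here we prove their two main theorems by a direct computation on the Galois side.

Let $\mu_\lambda$ be the unramified character of $G_2$ sending Frobenius to $\lambda\in\bar\F_2^\times$. Let $\ind(\omega_2)$ be the irreducible representation with trivial determinant on which inertia acts by $\omega_2\oplus\omega_2^2$, where $\omega_2$ is a fundamental character of level two. Throughout, $k\geq 4$ and $r=k-2$.

\begin{theorem}[{\cite[Theorem 1.1]{BV26}}]\label{ThmA}
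Suppose $0<v(a_2)<1$. Put $\alpha'=\frac{a_2^2-2r^2}{2a_2}$, $\tau'=v(\alpha')$ and $t=v(r-1)$.
\begin{enumerate}
\item If $\tau'<t$, then $\bar V_{k,a_2}\cong\ind(\omega_2)$.
\item If $\tau'\geq t$, then $\bar V_{k,a_2}\cong\mu_\lambda\oplus\mu_{\lambda^{-1}}$ with $\lambda+\lambda^{-1}=\overline{\frac{\alpha'}{r-1}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{BV26}}]\label{ThmB}
Suppose $v(a_2)=1$. Put $\alpha=\frac{a_2^2-4\binom r2}{2a_2}$, $\tau=v(\alpha)$ and $t=v(r-2)$.
\begin{enumerate}
\item If $\tau\leq t-1$, then $\bar V_{k,a_2}\cong\mu_\lambda\oplus\mu_{\lambda^{-1}}$ with $\lambda+\lambda^{-1}=\overline{\frac{a_2}{2}+\frac{r-2}{2\alpha}}$. This includes the case $r=2$, where $t=\infty$ and the second fraction is read as $0$.
\item If $\tau>t-1$, then $\bar V_{k,a_2}\cong\ind(\omega_2)$.
\end{enumerate}
\end{theorem}

We obtain both from one statement. Write $a=a_2$ and define
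\begin{equation}\label{AB}
(A,B)=\begin{cases}
(a,\ 2)&\text{if } r=2,\\
\bigl(a(a^2-4),\ 2(a^2-4)+4(r-2)\bigr)&\text{if } r\geq 4\text{ is even},\\
\bigl(a(a^2-2),\ 4(r-1)\bigr)&\text{if } r\text{ is odd}.
\end{cases}
\end{equation}

\begin{theorem}\label{ThmC}
Suppose $0<v(a_2)\leq 1$.
\begin{enumerate}
\item If $v(A)\geq v(B)$, then $\bar V_{k,a_2}\cong\mu_\lambda\oplus\mu_{\lambda^{-1}}$ with $\lambda+\lambda^{-1}=\overline{A/B}$.
\item If $v(A)<v(B)$, then $\bar V_{k,a_2}\cong\ind(\omega_2)$.
\end{enumerate}
\end{theorem}

The proof runs as follows. The $2$-adic cyclotomic extension is totally wildly ramified, so the reduction can be read from the $(\varphi,\Gamma)$-module without using $\Gamma$. Over the Robba ring, $\varphi$ has a triangular matrix with constant diagonal, whose remaining entry is an $r$-th derivative of $1/X$ (\S\ref{triang}). This entry may be changed by a coboundary. The binomial theorem then shows that on a suitable circle only two of its terms matter, and their coefficients are $A$ and $B$. In each case of Theorem~\ref{ThmC}, an explicit change of basis brings the matrix close to an integral one (\S\ref{analysis}), and the contraction principle deals with the error (\S\ref{approxsec}). In \S\ref{slope<1} and \S\ref{slope=1} we compare $A/B$ with the parameters of \cite{BV26}.

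We quote only the general facts (F1) and (F2) of \S\ref{phimod}, which hold for every prime and in every dimension. No result of \cite{BV26} is used. Several ideas come from earlier work. Reductions at large slopes were computed on the Galois side by Berger, Li and Zhu \cite{BLZ04} and by Bergdall and Levin \cite{BL22}. The latter paper is the closest to ours in method: it also starts from an explicit non-integral Frobenius matrix, in the setting of Kisin modules, and makes it integral by successive approximation. The triangular form goes back to Colmez \cite{Co08}, and derivatives of $1/X$ appear as explicit cocycles in Benois \cite[\S1.5]{Ben11}. Comparing a large weight with a $p$-adically close small weight through the triangulation is an idea of \cite{CGY21} and \cite{Gh22}. Lemma~\ref{approx} is a multiplicative form of Kedlaya's argument in \cite[Proposition 1.2.6]{Ke08}. Our contribution is the computation in \S\ref{analysis}, which is uniform in the weight.

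\section{Background}

\subsection{$\varphi$-modules and mod $2$ representations}\label{phimod}
Let $E$ be a finite extension of $\Q_2$ containing $a$, with ring of integers $\cO$ and residue field $\F$. We enlarge $E$ whenever convenient. The Robba ring $\cR$ consists of the Laurent series in $X$ over $E$ that converge on some annulus $0<v(X)<s$. Let $\cR^+$ be the subring of power series. Let $\Rint$ be the subring of series with coefficients in $\cO$; it is a discrete valuation ring with residue field $\F(\!(X)\!)$. Put
\[
T=1+X,\qquad \ell=\log T,\qquad Y=T+T^{-1}-2=X^2/T,\qquad S=T-T^{-1}.
\]
The $E$-linear Frobenius $\varphi\colon T\mapsto T^2$ and the derivation $\partial=T\,d/dT$ satisfy $\partial\varphi=2\varphi\partial$ and
\begin{equation}\label{YS}
\varphi(Y)=S^2=Y(Y+4),\qquad \varphi(S)=(Y+2)S,\qquad \partial Y=S,\qquad \partial S=Y+2.
\end{equation}
Choose primitive $2^n$-th roots of unity $\zeta_n$ with $\zeta_{n+1}^2=\zeta_n$, and let $E_n=E\otimes_{\Q_2}\Q_2(\zeta_n)$. For $f\in\cR$ put $\iota_n(f)=f(\zeta_ne^{\ell/2^n}-1)\in E_n[\![\ell]\!]$. This is defined for all large $n$, and for all $n\geq0$ if $f\in\cR^+$. We have $\iota_n\varphi=\iota_{n-1}$.

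By a \emph{matrix} of a $\varphi$-module we mean the matrix $P$ given by $\varphi(e_j)=\sum_iP_{ij}e_i$ for some basis $(e_i)$. A change of basis $U$ replaces $P$ by $U^{-1}P\varphi(U)$. Let $H=\Gal(\bar\Q_2|\Q_2(\zeta_n:n\geq 0))$. Let $V$ be an $E$-linear representation of $G_2$ of dimension $d$, and let $D_{\mathrm{rig}}(V)$ be its $(\varphi,\Gamma)$-module over $\cR$. We use two facts.

\begin{enumerate}
\item[(F1)] Suppose $V$ is crystalline and $D=D_{\mathrm{cris}}(V)$. Then $D_{\mathrm{rig}}(V)$ is the $\varphi$-module of all $y\in\cR[1/\ell]\otimes_ED$ such that $(\iota_n\otimes\varphi^{-n})(y)\in\Fil^0\bigl(E_n(\!(\ell)\!)\otimes_ED\bigr)$ for all large $n$.
\item[(F2)] Suppose $D_{\mathrm{rig}}(V)$ has a matrix $Q\in\GL_d(\Rint)$. Then $V$ has an $H$-stable lattice whose reduction corresponds to the matrix $\bar Q$ under Fontaine's equivalence between $\F$-representations of $H$ and \'etale $\varphi$-modules over $\F(\!(X)\!)$.
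\end{enumerate}

Fact (F1) is \cite[\S II and Th\'eor\`eme C]{Be08}. For (F2), recall from \cite{Fo90} and \cite{CC98} that $D_{\mathrm{rig}}(V)$ and Fontaine's $\varphi$-module of $V|_H$ have a common matrix $Q_0\in\GL_d(\Rint)$. A change of basis from $Q_0$ to $Q$ satisfies $U=Q_0\varphi(U)Q^{-1}$. Solutions over $\cR$ of such an equation have bounded coefficients \cite[Proposition 1.2.6]{Ke08}. So $Q$ is also a matrix of Fontaine's module, and it defines the required lattice.

From now on $0<\nu\leq1$ and $\bD=D_{\mathrm{rig}}(V_{k,a}^*)$.

\begin{lemma}\label{modtwo}
Let $Q\in\GL_2(\Rint)$ be a matrix of $\bD$, and let $c\in\F$.
\begin{enumerate}
\item If $\bar Q=\smat c110$, then $\bar V_{k,a}\cong\mu_\lambda\oplus\mu_{\lambda^{-1}}$ with $\lambda+\lambda^{-1}=c$.
\item If $\bar Q=\smat{cY}1Y0$, then $\bar V_{k,a}\cong\ind(\omega_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant of $V_{k,a}$ is a power of the cyclotomic character. Hence $\bar V_{k,a}$ has trivial determinant and is self-dual. Wild inertia acts trivially on a semisimple mod $2$ representation of $G_2$, and it maps onto $G_2/H$. Such a representation therefore stays semisimple on $H$ and is determined by its restriction to $H$. We compute this restriction by (F2).

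In (1), $\bar Q$ is a constant matrix with eigenvalues $\lambda^{\pm1}$, so the constituents are $\mu_{\lambda^{\pm1}}$.

In (2), the line spanned by $e_1$ is not $\varphi$-stable. The line spanned by $ze_1+e_2$ is stable only if
\[
Yz\varphi(z)=cY\varphi(z)+1 .
\]
Then $z\neq0$. If $z$ has order $n$ in $X$, the three terms have orders $3n+2$, at least $2n+2$, and $0$. The first is strictly the smallest if $n<0$, and the last is if $n\geq0$. So there is no stable line, even after enlarging $\F$. Thus $\bar V_{k,a}$ is irreducible, and hence of the form $\ind(\omega_2)\otimes\mu_\lambda$. The determinant gives $\lambda^2=1$, so $\lambda=1$.
\end{proof}

\subsection{Triangulation of $\bD$}\label{triang}
Put $h=r+1\geq3$. Let $b$ and $b'=2^h/b$ be the roots of $z^2-az+2^h$, with $v(b)=\nu<v(b')$. We assume $b\in E$. From $a=b+2^{r+1}/b$ we get
\begin{equation}\label{ab}
a/b\equiv1\bmod\wp,\qquad v(a^2-b^2)\geq r+2 .
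\end{equation}
For $n\geq0$ put $x_n=\partial^n(1/X)$. This is a polynomial in $1/X$.

\begin{lemma}\label{tri}
The $\varphi$-module $\bD$ has the matrix $\smat b{x_r}0{b^{-1}}$.
\end{lemma}

\begin{proof}
Let $D=D_{\mathrm{cris}}(V_{k,a}^*)$. By weak admissibility the line $\Fil^hD$ is not $\varphi$-stable. So $D$ has a basis $d_1,d_2$ with $\varphi d_1=bd_1$, $\varphi d_2=b'd_2$ and $\Fil^hD=E(d_1+d_2)$. The lattice $\Fil^0$ of (F1) has the basis $d_1,\ \ell^{-h}(d_1+d_2)$.

Let $F=(-1)^r\ell^hx_r/r!\in\cR^+$. Near $X=0$ we have $\partial=d/d\ell$, and $1/X-1/\ell$ is regular. Hence $F=1+X^hF_1$ with $F_1\in\cR^+$. Put $\theta=b/b'=b^2/2^h\neq1$ and
\[
g=1+(1-\theta)\sum_{i\geq0}\theta^i\varphi^i(F-1)
 =1+(1-\theta)\sum_{i\geq0}b^{2i}\Bigl(\frac{\varphi^i(X)}{2^i}\Bigr)^h\varphi^i(F_1).
\]
The sum converges in $\cR^+$, because $v(b)>0$, $\varphi^i(X)/2^i\to\ell$, and the $\varphi^i(F_1)$ are uniformly bounded on each closed disc. We have
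\[
g-\theta\varphi(g)=(1-\theta)F .
\]
Modulo $\ell^h$ we have $\iota_0(g)\equiv1$, and $\iota_n(F)\equiv0$ for $n\geq1$. By induction $\iota_n(g)\equiv\theta^n\bmod\ell^h$.

Now let $e_1=d_1$ and $e_2=\ell^{-h}(gd_1+d_2)$. The map $\iota_n\otimes\varphi^{-n}$ sends them to non-zero constant multiples of $d_1$ and $\ell^{-h}(\theta^{-n}\iota_n(g)d_1+d_2)$, which form a basis of $\Fil^0$. By (F1), an element $f_1e_1+f_2e_2$ with $f_i\in\cR[1/\ell]$ lies in $\bD$ exactly when the $\iota_n(f_i)$ have no pole for large $n$, that is, when $f_i\in\cR$. So $e_1,e_2$ is a basis of $\bD$. Finally $\varphi(e_1)=be_1$ and
\[
\varphi(e_2)=b^{-1}\ell^{-h}\bigl(\theta\varphi(g)d_1+d_2\bigr)=b^{-1}e_2-b^{-1}(1-\theta)\ell^{-h}Fe_1 .
\]
Rescaling $e_1$ by a constant gives the stated matrix.
\end{proof}

\subsection{An approximation lemma}\label{approxsec}
Put $\xi=Y/b$. Let $\cA$ be the ring of series $f=\sum_{n\in\Z}f_n\xi^n$ whose coefficients $f_n\in E$ are bounded and tend to $0$ as $n\to+\infty$. It is complete for the valuation $w(f)=\min_nv(f_n)$. Note that $w(Y)=\nu$. For a matrix, $w$ denotes the minimum over the entries. Write $f=f^++f^-$, where $f^+$ collects the terms with $n>0$. Since $\varphi(\xi)=b\xi^2+4\xi$, we have
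\begin{equation}\label{contract}
w(\varphi(f^+))\geq w(f)+\nu .
\end{equation}

Let $\cB\subset\cA$ be the subring of series with $f_n=0$ for all large $n$. These series converge for $0<v(Y)<\nu$, and $v(Y)=2v(X)$ on the open unit disc. So we may regard $\cB$ as a subring of $\cR$. Since $\xi^{-1}=b(X^{-1}+X^{-2})$, we see that
\begin{equation}\label{const}
\cO[\![\xi^{-1}]\!]\subset\Rint,\quad\text{and } f\in\cO[\![\xi^{-1}]\!]\text{ reduces to the constant }\bar f_0\text{ in }\F(\!(X)\!).
\end{equation}

\begin{lemma}\label{approx}
Let $P,W\in\GL_2(\cB)$ and $\delta>0$ satisfy
\[
w(PW^{-1}-1)\geq\delta\qquad\text{and}\qquad w(W)+w(W^{-1})>-\nu .
\]
Then $U^{-1}P\varphi(U)=(1+K)W$ for some $U\in\GL_2(\cR^+)$ and some $K\in M_2(\cO[\![\xi^{-1}]\!])$ with $w(K)\geq\delta$.
\end{lemma}

\begin{proof}
We have $w(P)\geq w(W)$. By \eqref{contract} and the hypotheses, the map
\[
M\longmapsto (PW^{-1}-1)+P\varphi(M^+)W^{-1}-M^+M^-
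\]
is a contraction of the ball $\{M\in M_2(\cA):w(M)\geq\delta\}$ into itself. Let $M$ be its fixed point. Put $U=1+M^+$, $K=M^-$ and $Q=(1+K)W\in\GL_2(\cB)$. The fixed point equation says that $P\varphi(U)=UQ$.

The entries of $U^{\pm1}$ are power series in $Y$ converging for $v(Y)\geq\nu$. Suppose they converge for $v(Y)\geq s$, where $0<s\leq\nu$. Then those of $\varphi(U^{\pm1})$ converge for $v(Y)\geq s/2$. The identities of Laurent series
\[
U=P\varphi(U)Q^{-1},\qquad U^{-1}=Q\varphi(U^{-1})P^{-1}
\]
show that $U^{\pm1}$ converge for $s/2\leq v(Y)<\nu$. Being power series, they converge for $v(Y)\geq s/2$. By induction they converge on the open unit disc, so $U\in\GL_2(\cR^+)$.
\end{proof}

\section{Analysis of the Frobenius matrix}\label{analysis}

In this section we prove Theorem~\ref{ThmC}. Let $j=1$ if $r$ is odd and $j=2$ if $r$ is even, and let $\Lambda=\Z_2[4/S^2]$. The following lemma controls the dependence on the weight.

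\begin{lemma}\label{binom}
There is an $\varepsilon\in1+2\Lambda$ such that
\[
(\partial^r-\partial^j)(S^{-1})=\begin{cases}
4(r-2)\,\varepsilon\,S^{-3}&\text{if } r\text{ is even},\\
4(r-1)\,\varepsilon\,(Y+2)S^{-4}&\text{if } r\text{ is odd}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $N=\partial^2-1$. By \eqref{YS} and $(Y+2)^2=S^2+4$, we have
\begin{equation}\label{dS}
\partial(S^{-n})=-n(Y+2)S^{-n-1},\qquad N(S^{-n})=\Bigl(n^2-1+n(n+1)\frac4{S^2}\Bigr)S^{-n}.
\end{equation}
Thus $N(S^{-1})=8S^{-3}$, $N(S^{-3})\in4\Lambda S^{-3}$ and $N(\Lambda S^{-3})\subset2\Lambda S^{-3}$. It follows that $N^i(S^{-1})\in8\cdot2^i\Lambda S^{-3}$ for $i\geq2$. Write $r=j+2q$. Since $2^i\binom qi=q\frac{2^i}{i}\binom{q-1}{i-1}\in2q\Z_2$, we get
\[
(\partial^{2q}-1)(S^{-1})=\sum_{i=1}^q\binom qiN^i(S^{-1})\in8q\,(1+2\Lambda)S^{-3}.
\]
Now apply $\partial^j$. The operator $\partial^2=1+N$ preserves $(1+2\Lambda)S^{-3}$, and by \eqref{dS} the operator $\partial$ maps this set into $(1+2\Lambda)(Y+2)S^{-4}$.
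\end{proof}

Let $m=\min(v(A),v(B))$. For even $r\geq4$ we have $4(r-2)=B-(2/a)A$. Hence $m$ is always finite, and
\begin{equation}\label{m}
m\leq v(4(r-j))<r+2\qquad\text{for all } r\geq3 .
\end{equation}
Put $u'=1+4/Y$, so that $w(u'-1)=2-\nu\geq1$. Since $4/S^2=(2/b)^2\xi^{-2}/u'$, we have $\Lambda\subset\cO[\![\xi^{-1}]\!]$.

\begin{prop}\label{normal}
The $\varphi$-module $\bD$ has a matrix
\[
P=\mat{u\xi^{-1}}{f}{0}{u'\xi}
\]
with $u\in1+\xi^{-1}\cO[\![\xi^{-1}]\!]$, $f\in\cB$ and $w(f-A\xi-B)>m$.
\end{prop}

\begin{proof}
In a matrix $\smat bx0{b^{-1}}$ we may multiply $x$ by a non-zero constant, by rescaling $e_1$. We may also change $x$ modulo $(1-b^2\varphi)\cR$, by adding a multiple of $e_1$ to $e_2$. Write $\equiv$ for congruence modulo this subspace. As $x_n\equiv b^2\varphi(x_n)$, Lemma~\ref{tri} allows us to take $x=\varphi(x_r)$.

From $S^{-1}=(1-\varphi)(1/X)$ we get $\partial^n(S^{-1})=x_n-2^n\varphi(x_n)\equiv(b^2-2^n)\varphi(x_n)$. Therefore
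\[
(b^2-2^r)\varphi(x_r)\equiv(b^2-2^j)\varphi(x_j)+(\partial^r-\partial^j)(S^{-1}).
\]
If $r\geq3$, then $b^2\neq2^r$, so we may take $x$ to be the right-hand side multiplied by $(-1)^j$. Here $x_1=-1/Y$ and $x_2=S/Y^2$, so that $\varphi(x_1)=-S^{-2}$ and $\varphi(x_2)=(Y+2)S^{-3}$.

For even $r$, change the basis by $\diag(S^{-1},Y)$. By \eqref{YS} we obtain a matrix of the stated shape with $u=Y/(Y+2)$ and $f=S^3x$. For odd $r$, use $\diag(Y^{-1},Y)$, which gives $u=Y/(Y+4)$ and $f=YS^2x$. In both cases $u\in1+\xi^{-1}\cO[\![\xi^{-1}]\!]$, because $\nu\leq1$. By Lemma~\ref{binom}, and since $-1\in1+2\Lambda$, there is an $\varepsilon\in1+2\Lambda$ with
\[
f=\begin{cases}
b\xi+2&\text{if } r=2,\\
(b^2-4)(b\xi+2)+4(r-2)\varepsilon&\text{if } r\geq4\text{ is even},\\
(b^2-2)\,b\xi+4(r-1)\varepsilon\bigl(1-\frac2{Y+4}\bigr)&\text{if } r\text{ is odd}.
\end{cases}
\]
In this formula replace in turn $\varepsilon$ by $1$, $b^2$ by $a^2$, and $b\xi$ by $a\xi$. By \eqref{ab} and \eqref{m}, each step changes $f$ by a term of valuation greater than $m$. For even $r$ the result is $A\xi+B$. For odd $r$ it is $A\xi+B-2B/(Y+4)$, and the last term has valuation $v(B)+1-\nu$. This exceeds $m$ if $\nu<1$. It also does if $\nu=1$, for then $v(B)\geq3>2=v(A)$.
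\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Let $P$ be as in Proposition~\ref{normal}. As before, we may multiply the upper right entry of a triangular matrix by any non-zero constant.

\smallskip
(1) Suppose $v(A)\geq v(B)$ and put $C=A/B\in\cO$. After dividing $f$ by $B$ we have $w(f-1-C\xi)>0$. Consider the factorisation
\[
\mat{u\xi^{-1}}{1+C\xi}{0}{\xi}=U_0W,\qquad
U_0=\mat{1+C\xi}{-C^2\xi}{\xi}{1-C\xi},\quad W=\mat{u(\xi^{-1}-C)}{1}{-u}{0}.
\]
Here $U_0\in\mathrm{SL}_2(\cO[\xi])$ and $W\in\GL_2(\cO[\![\xi^{-1}]\!])$. We have $w(P-U_0W)>0$, and $w(\varphi(U_0)-1)>0$ by \eqref{contract}. So $P'=U_0^{-1}P\varphi(U_0)$ satisfies $w(P'W^{-1}-1)>0$. By Lemma~\ref{approx}, $\bD$ has a matrix $(1+K)W$ with $K\in M_2(\cO[\![\xi^{-1}]\!])$ and $w(K)>0$. By \eqref{const} this matrix lies in $\GL_2(\Rint)$ and reduces to $\smat{\bar C}110$. Lemma~\ref{modtwo}(1) gives the result.

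\smallskip
(2) Suppose $v(A)<v(B)$. Then $g=f/(Au'\xi)\in\cB$ satisfies $w(g-1)>0$. Enlarging $E$, choose $\pi\in E$ with $0<2v(\pi)\leq\min(\nu,w(g-1))$. The change of basis $\diag(Y,1)$, followed by a constant rescaling, turns $P$ into the first of the matrices
\[
P_1=u'\mat{bu}{\pi g}{0}{\xi},\qquad U_0=\mat10{\xi/\pi}1,\qquad W=\mat0\pi{-uY/\pi}0 .
\]
Put $\eta=\varphi(\xi)/(uY)=u'\xi/u$, so that $w(\eta)=0$. Multiplying out, we find that $P'=U_0^{-1}P_1\varphi(U_0)$ satisfies
\[
P'W^{-1}=u'\mat{g}{-\pi(\xi^{-1}+g\eta)}{\xi(1-g)/\pi}{1-\xi\eta(1-g)} .
\]
Hence $w(P'W^{-1}-1)\geq v(\pi)$. Moreover $w(W)+w(W^{-1})=2v(\pi)-\nu>-\nu$. By Lemma~\ref{approx}, $\bD$ has a matrix $(1+K)W$ with all $K_{il}\in\pi\cO[\![\xi^{-1}]\!]$. The change of basis $\diag(\pi,1)$ turns it into
\[
\mat{-uYK_{12}/\pi}{1+K_{11}}{-uY(1+K_{22})}{\pi K_{21}} .
\]
By \eqref{const} this matrix has entries in $\Rint$ and reduces to $\smat{cY}1Y0$ for some $c\in\F$. In particular it lies in $\GL_2(\Rint)$, and Lemma~\ref{modtwo}(2) gives the result.
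\end{proof}

\section{Slope $\nu<1$}\label{slope<1}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $r$ be even. Then $\tau'=\nu-1<0=t$. We have $v(A)=\nu<1=v(B)$ if $r=2$, and $v(A)=3\nu<1+2\nu=v(B)$ if $r\geq4$. So Theorem~\ref{ThmC} gives $\ind(\omega_2)$, as required.

Let $r$ be odd. Then
\[
\frac{\alpha'}{r-1}+\frac{r+1}{a}=\frac{a^2-2}{2a(r-1)}=\frac2{a^2}\cdot\frac AB,\qquad\text{and}\qquad\frac{r+1}a\in\wp .
\]
If $v(a^2-2)\leq1$, then neither $\alpha'/(r-1)$ nor $A/B$ is integral. If $v(a^2-2)>1$, then $2/a^2\equiv1\bmod\wp$. In both cases $\tau'\geq t$ holds exactly when $v(A)\geq v(B)$, and then $\alpha'/(r-1)\equiv A/B\bmod\wp$. Now apply Theorem~\ref{ThmC}.
\end{proof}

\section{Slope $\nu=1$}\label{slope=1}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
If $r$ is odd, then $\tau\geq0>t-1$ and $v(A)=2<v(B)$. If $r=2$, then $t=\infty$ and $A/B=a/2$ is a unit. In both cases Theorem~\ref{ThmC} gives the assertion.

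Let $r\geq4$ be even, and put
\[
B'=4a\alpha,\qquad A'=\frac a2B'+2a(r-2).
\]
Then $v(A')\geq v(B')$ holds exactly when $\tau\leq t-1$, and in that case $A'/B'=\frac a2+\frac{r-2}{2\alpha}$. Expanding gives
\[
A-A'=2ar(r-2),\qquad B-B'=4(r+2)(r-2).
\]
Both differences have valuation at least $t+3$, while $m\leq t+2$ by \eqref{m}. So $(A:B)$ and $(A':B')$ reduce to the same point of $\mathbb P^1(\bar\F_2)$, and Theorem~\ref{ThmC} completes the proof.
\end{proof}

\section{Numerical examples}

The pair $(A,B)$ is easy to evaluate by hand. As a check, we apply Theorem~\ref{ThmC} to six of the cases computed by machine in \cite[\S5]{BV26}. The answers agree with those reported there. Below, $\zeta$ is a primitive cube root of unity.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|l|}
\hline
$r$ & $a_2$ & $A$ & $B$ & $\bar V_{k,a_2}$\\
\hline
$5$ & $\sqrt6$ & $4\sqrt6$ & $16$ & irreducible\\
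$5$ & $13\sqrt2$ & $16\cdot273\sqrt2$ & $16$ & reducible, $\lambda+\lambda^{-1}=0$\\
$9$ & $8\pm\sqrt{226}$ & $32(13a_2+81)$ & $32$ & reducible, $\lambda+\lambda^{-1}=1$\\
\hline
$6$ & $2\sqrt3$ & $16\sqrt3$ & $32$ & irreducible\\
$6$ & $2\zeta$ & $8\zeta(\zeta^2-1)$ & $8(\zeta^2+1)$ & reducible, $\lambda+\lambda^{-1}=\bar\zeta$\\
$12$ & $2\zeta$ & $8\zeta(\zeta^2-1)$ & $8(\zeta^2+4)$ & reducible, $\lambda+\lambda^{-1}=1$\\
\hline
\end{tabular}
\end{center}

\end{document}
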